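\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{Stochastic ordering of integrated Brownian motions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brownian motion on $[0,1]$ is integrated $m$ times, each time from one of the
two end-points. We prove that the usual integration gives the stochastically
smallest $L^2$-norm and the Euler integration the largest one. This settles the
extremal problem of Gao, Hannig and Torcaso for balls of every radius. The same
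ordering holds for the Brownian bridge and for stationary Gaussian processes
whose covariance is a P\'olya frequency function. It follows from sharp bounds
for the product of the first $k$ eigenvalues, which also extend to
non-self-adjoint focal boundary value problems.
\end{abstract}

\section{Introduction}

\subsection{History}

Consider the Volterra operator in $L^2(0,1)$ and its adjoint,
\[
Vf(t)=\int_0^t f(s)\,ds,\qquad V^*f(t)=\int_t^1 f(s)\,ds,
\]
and put $V_0:=V$, $V_1:=V^*$. For a centered Gaussian process $Z$ on $[0,1]$ and
$\beta\in\{0,1\}^m$ set
\[
Z^\beta:=V_{\beta_m}\cdots V_{\beta_1}Z .
\]
Two choices of $\beta$ are distinguished:
\[
\mathbf{o}:=(0,0,0,\ldots),\qquad \mathbf{e}:=(1,0,1,\ldots).
\]
If $W$ is the standard Brownian motion, then $W^{\mathbf o}$ is the
\emph{usual} $m$-times integrated Brownian motion, see \cite{CL}. The whole
family $W^\beta$ was introduced in 2003 by F.~Gao, J.~Hannig and F.~Torcaso
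\cite{GHT}. They called $W^{\mathbf e}$ the \emph{Euler-integrated} Brownian
motion, since its covariance is expressed by Euler polynomials.

The covariance of $W^\beta$ is the Green's function of a Birkhoff-regular
boundary value problem of order $2m+2$. This made it possible to compute the
Laplace transform of $\|W^\beta\|^2$, where $\|\cdot\|$ is the norm of
$L^2(0,1)$, and the exact asymptotics of
$\Prob(\|W^\beta\|\le\varepsilon)$ as $\varepsilon\to0$. We refer to
\cite{GHT,GHLT,NN,Naz} and to the survey \cite{NP}. The conjecture that
$W^{\mathbf o}$ and $W^{\mathbf e}$ are the two extreme members of the family
goes back to \cite{GHT}, see also \cite{GHLT}. We take it in its strongest
form, with no restriction on the radius.

\begin{conjecture}
For all $m\ge1$, $\beta\in\{0,1\}^m$ and $\varepsilon>0$
\begin{equation}\label{conj}
\Prob(\|W^{\mathbf e}\|\le\varepsilon)\le
\Prob(\|W^{\beta}\|\le\varepsilon)\le
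\Prob(\|W^{\mathbf o}\|\le\varepsilon).
\end{equation}
\end{conjecture}

The earlier comparisons known to us concern the Laplace transforms and the
constants in the small ball asymptotics \cite{GHLT,Naz}. Neither kind of
comparison gives (\ref{conj}) for a prescribed $\varepsilon$. We prove the
conjecture together with the cases of equality.

\begin{theorem}\label{thW}
Inequalities (\ref{conj}) hold for all $m$, $\beta$ and $\varepsilon$. The
first one is strict unless $\beta=\mathbf e$, and the second one is strict
unless $\beta=\mathbf o$.
\end{theorem}

The ordering is not peculiar to Brownian motion. An integrable function
$g\not\equiv0$ on $\R$ is a \emph{P\'olya frequency function} if
$\det[g(x_i-y_j)]\ge0$ for all $k$ and all $x_1<\dots<x_k$, $y_1<\dots<y_k$
\cite{Kar}.

\begin{theorem}\label{thZ}
Let $Z$ be the Brownian bridge, or a centered stationary Gaussian process with
covariance $g(t-s)$, where $g$ is a continuous P\'olya frequency function. Then
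for all $m\ge1$, $\beta\in\{0,1\}^m$ and $\varepsilon>0$
\[
\Prob(\|Z^{\mathbf e}\|\le\varepsilon)\le
\Prob(\|Z^{\beta}\|\le\varepsilon)\le
\Prob(\|Z^{\mathbf o}\|\le\varepsilon).
\]
\end{theorem}

This covers the Ornstein--Uhlenbeck process, the Mat\'ern processes with
spectral density $(\theta^2+\omega^2)^{-r}$, $r=1,2,\ldots$, and the
covariances $e^{-\theta t^2}$ and $1/\cosh\theta t$.

Both theorems rest on a spectral inequality. Let
$\lambda_1^\beta\ge\lambda_2^\beta\ge\dots>0$ be the eigenvalues of the
covariance operator of $Z^\beta$.

\begin{theorem}\label{thE}
Let $Z=W$, or let $Z$ be as in Theorem \ref{thZ}. Then for every $\beta$ and
every $k\ge1$
\begin{equation}\label{prod}
\prod_{j=1}^k\lambda_j^{\mathbf o}\le\prod_{j=1}^k\lambda_j^{\beta}
\le\prod_{j=1}^k\lambda_j^{\mathbf e}.
\end{equation}
\end{theorem}

\subsection{Abstract approach}

The simplest way to order two Gaussian norms is to compare the eigenvalues one
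by one. This already fails for $Z=W$ and $m=1$. The numbers
$(\lambda^{\mathbf o}_j)^{-1/4}$ are then the roots $1.875\ldots$,
$4.694\ldots$, etc.\ of $\cos\rho\cosh\rho=-1$, whereas
$(\lambda^{\mathbf e}_j)^{-1/4}=(j-\frac12)\pi$ equals $1.570\ldots$,
$4.712\ldots$, etc. So $\lambda_1^{\mathbf o}<\lambda_1^{\mathbf e}$, but
$\lambda_2^{\mathbf o}>\lambda_2^{\mathbf e}$.

General operator theory does give one part of the result. For $Z=W$ the second
inequality in (\ref{prod}) is a case of Horn's inequality for the singular
values of a product \cite{Horn}. The first inequality has no abstract
counterpart. Indeed, the weighted shift $A$ in $\R^4$ with weights $2,1,4$
satisfies $\|A^3\|=8$ and $\|A^2A^*\|=4$.

Our main tool is the multivariate likelihood ratio order of S.~Karlin and
Y.~Rinott \cite{KR}, applied to the minors of the kernels. We show that a
product decreases in this order when a factor $V$ is moved to the right. As a
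consequence, symmetric functions of the eigenvalues are \emph{log-concave}
under the transfer of factors $V$ from one group to another. Their minimum is
therefore attained when all these factors stand together.

Related ideas are known in combinatorics. Lattice inequalities for skew
tableaux were proved by Lam and Pylyavskyy \cite{LP}, and were derived from the
four functions theorem by Chan and Pak \cite{CP}. The passage from such an
inequality to log-concavity by means of shifts appears in \cite{LPP}. Our upper
bound is akin to the theorem of Niven and de Bruijn that the alternating
pattern of ups and downs is the most frequent one among permutations
\cite{dB}. The step from (\ref{prod}) to the stochastic order is a variant of a
theorem of Y.~Yu \cite{Yu}.

\subsection{Notations}

\begin{itemize}
\item $x\vee y$ and $x\wedge y$ are the coordinatewise maximum and minimum,
$t_+:=\max(t,0)$, and $\one\{\cdot\}$ is an indicator. Monotonicity of a
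function of several variables is understood in each variable.
\item $\mathcal W_k$ is the set of strictly increasing $k$-tuples. It is closed
under $\vee$ and $\wedge$.
\item An integral operator and its kernel are denoted by the same letter.
Kernels are bounded Borel functions defined at \emph{every} point, and so are
their products $AB(s,t)=\int A(s,r)B(r,t)\,dr$. In particular,
$V(s,t)=V^*(t,s)=\one\{t\le s\}$.
\item $\xi_1,\xi_2,\ldots$ are independent standard normal variables.
\end{itemize}

\subsection{General remarks}

The order relation and the probabilistic lemma are presented in
\S\,\ref{sec:prelim}. In \S\,\ref{sec:transp} we compare products which differ
by the order of factors. The three theorems are deduced in \S\,\ref{sec:end}.
The last section treats non-self-adjoint problems and random fields.

\section{Preliminaries}\label{sec:prelim}

\subsection{Likelihood ratio order}

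Let $D$ be a product of finitely many intervals, bounded or not. We use the
\emph{four functions theorem} of Ahlswede and Daykin \cite{AD} in the integral
form \cite[Theorem 2.1]{KR}. If nonnegative Borel functions on $D$ satisfy
$f_1(x)f_2(y)\le f_3(x\vee y)f_4(x\wedge y)$ for all $x,y\in D$, then
\begin{equation}\label{AD}
\int_D f_1\,\int_D f_2\le\int_D f_3\,\int_D f_4 .
\end{equation}

\begin{definition}
For Borel functions $f,g:D\to[0,\infty)$ we write $f\succeq g$ if
\[
f(x)\,g(y)\le f(x\vee y)\,g(x\wedge y)\qquad\text{for all }x,y\in D.
\]
\end{definition}

The relation $f\succeq f$ is a restriction on $f$. It holds for the indicator
of a set closed under $\vee$ and $\wedge$. In particular, it holds for a set
given by inequalities of the form $x_i\le x_j$ or $x_i<x_j$. The following
properties are standard.

\begin{lemma}\label{order}
\begin{enumerate}
\item[(a)] If $f\succeq g$ and $f'\succeq g'$, then $ff'\succeq gg'$.
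\item[(b)] If $h\succeq h$, $\varphi\ge0$ is nondecreasing and $\psi\ge0$ is
nonincreasing, then $\varphi h\succeq\psi h$.
\item[(c)] If $f(u,v)\succeq g(u,v)$, then
$\int f(u,v)\,dv\succeq\int g(u,v)\,dv$, provided the integrals are finite.
\item[(d)] If $f\succeq g$, $g\succeq h$ and $g\not\equiv0$, then $f\succeq h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate, and (b) follows from it because $\varphi\succeq\psi$.
For (c), apply (\ref{AD}) to $f(u,\cdot)$, $g(u',\cdot)$, $f(u\vee u',\cdot)$
and $g(u\wedge u',\cdot)$.

To prove (d), it suffices to consider $x,z$ with $f(x)h(z)>0$. Choose $y$ with
$g(y)>0$ and put $q:=x\wedge(y\vee z)$, $p:=q\vee z$. The hypotheses show in
turn that $g(y\vee z)$, $g(q)$ and $g(p)$ are positive. Considering separately
the coordinates with $x_i\le z_i$ and those with $x_i>z_i$, we find
\[
x\vee p=x\vee z,\qquad x\wedge p=q,\qquad q\wedge z=x\wedge z .
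\]
Hence $f(x)g(p)\le f(x\vee z)g(q)$ and $g(q)h(z)\le g(p)h(x\wedge z)$. Multiply
these inequalities and cancel $g(p)g(q)$.
\end{proof}

By (a) and (c) the order is preserved under composition of kernels in any
number of variables:
\begin{equation}\label{compose}
F\succeq G,\ \ F'\succeq G'\ \Longrightarrow\
\int F(x,y)F'(y,z)\,dy\succeq\int G(x,y)G'(y,z)\,dy .
\end{equation}

\subsection{Compound kernels}

For a kernel $A$ on $[0,1]$ or on $\R$ put
\[
A^{[k]}(x,y):=\det[A(x_i,y_j)]_{i,j=1}^k\quad\text{if }x,y\in\mathcal W_k,
\]
and $A^{[k]}(x,y):=0$ for all other $k$-tuples. The basic composition formula
\cite{Kar} reads
\begin{equation}\label{CB}
(AB)^{[k]}(x,z)=\int A^{[k]}(x,y)\,B^{[k]}(y,z)\,dy .
\end{equation}

\begin{definition}
We write $A\trianglerighteq B$ if, for every $k\ge1$, the functions $A^{[k]}$
and $B^{[k]}$ of $2k$ variables are nonnegative and $A^{[k]}\succeq B^{[k]}$.
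\end{definition}

By (\ref{compose}) and (\ref{CB}),
\begin{equation}\label{mult}
A\trianglerighteq B,\ \ A'\trianglerighteq B'\ \Longrightarrow\
AA'\trianglerighteq BB'.
\end{equation}
Clearly, $A\trianglerighteq B$ also implies $A^*\trianglerighteq B^*$.

We need three facts about minors. First,
\begin{equation}\label{T}
V^{[k]}(x,y)=T_k(x,y):=\one\{y_1\le x_1<y_2\le x_2<\dots<y_k\le x_k\}.
\end{equation}
Indeed, the $i$-th row of the matrix $[V(x_i,y_j)]$ consists of $n_i$ ones
followed by zeros, with $n_1\le\dots\le n_k$. The determinant is $1$ if $n_i=i$
for all $i$, and is $0$ otherwise. It follows that $V\trianglerighteq V$ and
$V^*\trianglerighteq V^*$.

Second, let $C(s,t)=(s\wedge t)(1-s\vee t)$ be the covariance of the Brownian
bridge. The classical formula for the minors of a single-pair (Green's) matrix
\cite[Ch.~II]{GK}, \cite[Ch.~3]{Kar} gives
\begin{equation}\label{green}
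C^{[k]}(x,z)=(x_1\wedge z_1)\,(1-x_k\vee z_k)\,h_k(x,z),
\end{equation}
where
\[
h_k(x,z):=\prod_{i=1}^{k-1}(x_{i+1}\wedge z_{i+1}-x_i\vee z_i)_+ .
\]

Third, suppose that all minors $\Delta_{I,J}$ of a matrix are nonnegative. Then
\begin{equation}\label{Sk}
\Delta_{I,J}\,\Delta_{I',J'}\le
\Delta_{I\vee I',J\vee J'}\,\Delta_{I\wedge I',J\wedge J'}
\end{equation}
for all increasing $k$-tuples $I,I',J,J'$. This is due to Skandera \cite{Sk}.
Another proof, for strictly positive minors, is given in \cite{KT}, and the
general case follows from it by density. We use (\ref{Sk}) only for stationary
processes.

\subsection{From eigenvalues to probabilities}

For finite sums with equal total products, the non-strict part of the next
lemma is contained in \cite[Theorem 1]{Yu}. We give a direct proof, which also
yields strictness.

\begin{lemma}\label{prob}
Let $(a_j)$ and $(b_j)$ be positive nonincreasing summable sequences such that
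$a_1\cdots a_k\le b_1\cdots b_k$ for all $k$. Then for every $r>0$
\[
\Prob\Bigl(\sum b_j\xi_j^2\le r\Bigr)\le\Prob\Bigl(\sum a_j\xi_j^2\le r\Bigr).
\]
The inequality is strict unless the sequences coincide.
\end{lemma}

\begin{proof}
The density $p_c(x)=(2\pi cx)^{-1/2}e^{-x/(2c)}$ of $c\,\xi_1^2$ satisfies
\[
c\,\partial_cp_c=\tfrac12\bigl(xp_c/c-p_c\bigr).
\]
Here $xp_c/c$ is the density of $c\,\xi_1^2+c\eta$, where $\eta$ is an
independent exponential variable with mean $2$. So for a finite sum
$Q=\sum_{j\le n}c_j\xi_j^2$ we have
\[
c_j\frac{\partial}{\partial c_j}\Prob(Q\le r)
=-\tfrac12\,\Prob(Q\le r<Q+c_j\eta)=-\gamma(c_j),
\]
where
\[
\gamma(c):=\tfrac12\,\E\bigl[e^{-(r-Q)/(2c)}\,\one\{Q\le r\}\bigr].
\]
The function $\gamma$ is the same for all $j$. It is nonnegative and
nondecreasing.

Take $c_j=a_j^{1-s}b_j^{s}$, $0\le s\le1$. This sequence is nonincreasing in
$j$. Put $F_n(s):=\Prob(Q\le r)$ and $L_k:=\sum_{j\le k}\log(b_j/a_j)\ge0$.
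Summation by parts gives
\begin{equation}\label{abel}
-F_n'(s)=\sum_{k<n}L_k\bigl(\gamma(c_k)-\gamma(c_{k+1})\bigr)+L_n\gamma(c_n),
\end{equation}
and all terms are nonnegative. Hence $F_n(1)\le F_n(0)$. Letting $n\to\infty$
we obtain the required inequality.

Suppose that the sequences differ. At the first index $j$ where they do,
$a_j<b_j$. Let $k$ be the last index with $b_k=b_j$. Then $L_k>0$, and
$c_k>c_{k+1}$ for $s>0$. Keep only the $k$-th term in (\ref{abel}), integrate
over $s$ and let $n\to\infty$. With $Q_s:=\sum_{i\ge1}c_i\xi_i^2$, the
difference of the two probabilities is at least
\[
\frac{L_k}{2}\int_0^1\E\Bigl[\bigl(e^{-(r-Q_s)/(2c_k)}
-e^{-(r-Q_s)/(2c_{k+1})}\bigr)\one\{Q_s<r\}\Bigr]ds .
\]
This is positive because $\Prob(Q_s<r)>0$. Indeed, a sufficiently remote tail
of the series and the remaining finite sum are independent, and each of them is
less than $r/2$ with positive probability.
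\end{proof}

\section{Transposition of factors}\label{sec:transp}

\begin{lemma}\label{VV}
$VV^*\trianglerighteq V^*V$.
\end{lemma}

\begin{proof}
By (\ref{CB}) and (\ref{T}),
\[
(VV^*)^{[k]}(x,z)=(x_1\wedge z_1)\,h_k(x,z),\qquad
(V^*V)^{[k]}(x,z)=(1-x_k\vee z_k)\,h_k(x,z).
\]
The function $h_k$ is the integral over $y\in[0,1]^{k-1}$ of the indicator of
the set where $x_i,z_i<y_i<x_{i+1},z_{i+1}$ for all $i<k$. Thus
$h_k\succeq h_k$, and Lemma \ref{order}(b) applies.
\end{proof}

\begin{definition}
A covariance operator $C$ in $L^2(0,1)$ with a continuous kernel is
\emph{admissible} if it is injective, $C(1-s,1-t)=C(s,t)$, and
\[
C\trianglerighteq C,\qquad VC\trianglerighteq CV .
\]
We also count the identity operator, the covariance of white noise, as
admissible.
\end{definition}

\begin{lemma}\label{bridge}
The covariance of the Brownian bridge is admissible.
\end{lemma}

\begin{proof}
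Injectivity and symmetry are clear. For $x\in[0,1]^k$ and $y\in[0,1]^{k+1}$ let
\[
E(x,y)=E^*(y,x):=\one\{y_1<x_1<y_2<\dots<x_k<y_{k+1}\}.
\]
Then $E\succeq E$, and (\ref{green}) says that $C^{[k]}=EE^*$. Hence
$C\trianglerighteq C$.

Put $x_0=y_0=z_0=0$ and $z_{k+1}=1$. In each of the following four
compositions the intermediate variable runs over a product of intervals, so
\begin{align*}
T_kE\,(x,y)&=\prod_{i=1}^{k}(x_i\wedge y_{i+1}-x_{i-1}\vee y_i)_+,\\
ET_{k+1}(x,y)&=(1-x_k\vee y_{k+1})\cdot T_kE\,(x,y),\\
E^*T_k(y,z)&=\prod_{i=1}^{k}(y_{i+1}\wedge z_{i+1}-y_i\vee z_i)_+,\\
T_{k+1}E^*(y,z)&=(y_1\wedge z_1)\cdot E^*T_k(y,z).
\end{align*}
By (\ref{compose}) we have $T_kE\succeq T_kE$ and $E^*T_k\succeq E^*T_k$.
Lemma \ref{order}(b) now yields $T_kE\succeq ET_{k+1}$ and
$T_{k+1}E^*\succeq E^*T_k$. Consequently
\[
(VC)^{[k]}=T_kEE^*\succeq ET_{k+1}E^*\succeq EE^*T_k=(CV)^{[k]} .
\]
The middle kernel is positive at $(x,x)$ whenever $0<x_1<\dots<x_k<1$. It
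remains to use Lemma \ref{order}(d).
\end{proof}

\begin{lemma}\label{stationary}
A covariance $C(s,t)=g(s-t)$, where $g$ is a continuous P\'olya frequency
function, is admissible.
\end{lemma}

\begin{proof}
The function $g$ is even, which gives the symmetry. If $Cf=0$, then
$\int|\hat f|^2\hat g=0$. Here $\hat g\ge0$ is continuous and not identically
zero, while $\hat f$ is entire. Thus $f=0$.

Consider on the whole line the kernels $G(s,t):=g(s-t)$ and
$J(s,t):=\one\{t\le s\}$. By (\ref{Sk}) we have $G\trianglerighteq G$, and
hence $C\trianglerighteq C$. Formula (\ref{T}) holds for $J$ as well, so
$J\trianglerighteq J$. These two kernels commute:
\[
JG(s,t)=GJ(s,t)=\int_{-\infty}^{s-t}g=:H(s,t).
\]
For $x,z\in[0,1]^k$ formula (\ref{CB}) gives
\begin{align*}
(VC)^{[k]}(x,z)&=\int_{\R^k}J^{[k]}(x,y)\,\one\{y_1\ge0\}\,G^{[k]}(y,z)\,dy,\\
(CV)^{[k]}(x,z)&=\int_{\R^k}G^{[k]}(x,y)\,\one\{y_k\le1\}\,J^{[k]}(y,z)\,dy.
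\end{align*}
Without the indicators both integrals equal $H^{[k]}(x,z)$. The first indicator
is nondecreasing and the second is nonincreasing. By Lemma \ref{order}(b),(c),
\[
(VC)^{[k]}\succeq H^{[k]}\succeq(CV)^{[k]}\qquad\text{on }[0,1]^{2k}.
\]
Finally, $H^{[k]}\ge(VC)^{[k]}\ge0$ on this cube, and $(VC)^{[k]}\not\equiv0$
because $VC$ has infinite rank. So Lemma \ref{order}(d) applies.
\end{proof}

From now on $C$ is a fixed admissible operator. A \emph{word} is a product of
the letters $V$, $C$, $V^*$. If $C$ is the identity, the letter $C$ is omitted
everywhere.

\begin{lemma}\label{words}
If a word $X'$ is obtained from a nonempty word $X$ by a finite sequence of
transpositions
\[
VV^*\to V^*V,\qquad VC\to CV,\qquad CV^*\to V^*C,
\]
then $X\trianglerighteq X'$. In particular,
$VX\trianglerighteq XV$ and $XV^*\trianglerighteq V^*X$.
\end{lemma}

\begin{proof}
Every letter $A$ satisfies $A\trianglerighteq A$. The relation
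$CV^*\trianglerighteq V^*C$ is the adjoint of $VC\trianglerighteq CV$. So for
at most one transposition the assertion follows from Lemma \ref{VV} and
(\ref{mult}). All words are injective operators, hence none of their compound
kernels vanishes identically. Lemma \ref{order}(d) allows us to iterate.
\end{proof}

Fix integers $k,N\ge1$. The exterior power $\Lambda^kA$ of an operator with a
bounded kernel on $[0,1]$ is the Hilbert--Schmidt operator with kernel
$A^{[k]}$. A word $X$ of length at least two is of trace class, and we put
\begin{equation}\label{tau}
\tau(X):=\tr\,(\Lambda^kX)^N
=\sum_{j_1<\dots<j_k}\bigl(\lambda_{j_1}(X)\cdots\lambda_{j_k}(X)\bigr)^N,
\end{equation}
see \cite[Ch.~3]{Sim}. Suppose that $X=X_1\cdots X_p$, where $p\ge2$ and the
$X_i$ are nonempty words. Continue the sequence $X_i$ with period $p$. Then
\begin{equation}\label{cyc}
\tau(X)=\int\prod_{i=1}^{pN}X_i^{[k]}(x^{i},x^{i+1})\,dx^1\cdots dx^{pN},
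\qquad x^{pN+1}:=x^1,
\end{equation}
where each $x^i$ runs over $[0,1]^k$. Thus $\tau(X)\ge0$, and $\tau$ is
invariant under cyclic permutations of the letters.

Let $\overline X$ be the word obtained from $X$ by replacing each $V$ by $V^*$
and each $V^*$ by $V$. This is the conjugation by the reflection
$t\mapsto1-t$, so
\begin{equation}\label{refl}
\tau(\overline X)=\tau(X).
\end{equation}

\begin{lemma}\label{main}
Let $A_i\trianglerighteq B_i$, $i=1,\dots,p$, be nonempty words, where $p\ge2$.
For each $i$ let $(X_i,X_i')$ be either $(A_i,B_i)$ or $(B_i,A_i)$. Then
\[
\tau(X_1\cdots X_p)\,\tau(X_1'\cdots X_p')\le
\tau(A_1\cdots A_p)\,\tau(B_1\cdots B_p).
\]
\end{lemma}

\begin{proof}
In both cases
\[
X_i^{[k]}(u)\,(X_i')^{[k]}(v)\le A_i^{[k]}(u\vee v)\,B_i^{[k]}(u\wedge v),
\qquad u,v\in[0,1]^{2k}.
\]
Multiplying these inequalities for $i=1,\dots,pN$, we see that the four
integrands (\ref{cyc}) satisfy the hypothesis of (\ref{AD}).
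\end{proof}

\section{End of the proof}\label{sec:end}

Call a word \emph{balanced} if it consists of $n$ letters $V$ and $n$ letters
$V^*$ for some $n$.

\subsection{The minimum}

\begin{lemma}\label{slide}
Let $U$ be $V$ or $V^*$, let $X,Y$ be nonempty words, and put
\[
a_j:=\tau(U^jXU^{M-j}Y),\qquad 0\le j\le M.
\]
Then $a_j\ge\min(a_0,a_M)$ for all $j$.
\end{lemma}

\begin{proof}
Let $U=V$ and $0<j<M$. By Lemma \ref{words}, the words
\[
A_1=V^jX,\quad B_1=V^{j-1}XV,\qquad A_2=V^{M-j}Y,\quad B_2=V^{M-j-1}YV
\]
satisfy $A_i\trianglerighteq B_i$. By cyclic invariance,
\[
\tau(A_1A_2)=\tau(B_1B_2)=a_j,\qquad \tau(A_1B_2)=a_{j+1},\qquad
\tau(B_1A_2)=a_{j-1}.
\]
So Lemma \ref{main} gives
\begin{equation}\label{logc}
a_{j-1}\,a_{j+1}\le a_j^2 .
\end{equation}
The same argument with $B_1=XV^j$ and $B_2=YV^{M-j}$ gives
$a_0a_M\le a_ja_{M-j}$. If $a_0a_M=0$, the assertion is trivial. Otherwise all
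$a_j$ are positive. By (\ref{logc}) the sequence $\log a_j$ is then concave,
and its minimum is attained at an end.

For $U=V^*$ the same pairs satisfy $B_i\trianglerighteq A_i$, $i=1,2$, and
Lemma \ref{main} yields the same inequalities.
\end{proof}

\begin{lemma}\label{min}
If $Y$ is a balanced word of length $2n\ge2$, then
$\tau(YC)\ge\tau(V^{*n}V^nC)$.
\end{lemma}

\begin{proof}
Write the word $YC$ around a circle. A \emph{run} is a maximal group of equal
adjacent letters. Suppose that a letter $U\in\{V,V^*\}$ forms at least two
runs. Up to rotation, the word is then $U^jX_1U^{M-j}X_2$, where $U^j$ and
$U^{M-j}$ are runs and $X_1,X_2$ are nonempty. By Lemma \ref{slide} one of
these two runs can be moved and joined to the other without increasing $\tau$.
This reduces the total number of runs.

After finitely many steps each letter forms a single run. The word is then a
rotation of $V^{*n}V^nC$ or of $V^nV^{*n}C$. By (\ref{refl}) these two words
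have the same value of $\tau$.
\end{proof}

\subsection{The maximum}

\begin{lemma}\label{max}
If $Y$ is a balanced word of length $2n\ge2$, then
$\tau(YC)\le\tau\bigl((V^*V)^nC\bigr)$.
\end{lemma}

\begin{proof}
Represent a balanced word by a lattice path from height $0$ to height $0$, with
a step up for $V$ and a step down for $V^*$. The transposition $VV^*\to V^*V$
lowers a peak.

Any path $P$ can be brought by such moves to any path $Q\le P$ of the same
length. Indeed, among the points where $P>Q$ choose one where $P$ is highest.
It is a peak of $P$, and after it is lowered the path is still not below $Q$.
Therefore, by Lemma \ref{words}, every nonempty balanced word $A$ with a
nonnegative path satisfies $A\trianglerighteq\overline A$.

Define $K_0:=C$ and $K_{j+1}:=V\overline{K_j}V^*$. We claim that
$K_j\trianglerighteq\overline{K_j}$ whenever $K_j$ is nonempty. For $j=0$ this
is the relation $C\trianglerighteq C$. For $j=1$ it follows from
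\[
VCV^*\to CVV^*\to CV^*V\to V^*CV .
\]
For larger $j$ use the identity $K_{j+2}=VV^*K_jVV^*$, Lemma \ref{VV} and
(\ref{mult}).

Now let $X$ be any nonempty balanced word. Cut its path at the returns to
height $0$, so that $X=X_1\cdots X_p$. Let $A_i$ be the one of the words
$X_i,\overline{X_i}$ whose path is nonnegative, and put $A:=A_1\cdots A_p$.
Apply Lemma \ref{main} to the pairs $A_i\trianglerighteq\overline{A_i}$ and
$K_j\trianglerighteq\overline{K_j}$. We get
\[
\tau(XK_j)\,\tau(\overline{X}\,\overline{K_j})\le
\tau(AK_j)\,\tau(\overline A\,\overline{K_j}).
\]
(An empty $K_j$ is omitted. If only one pair remains, the two sides coincide.)
By (\ref{refl}) this means that $\tau(XK_j)\le\tau(AK_j)$. Since the path of
$A$ is nonnegative, $A=VX'V^*$ with a balanced, possibly empty, word $X'$.
Hence
\[
\tau(XK_j)\le\tau(X'\,V^*K_jV)=\tau(X'\,\overline{K_{j+1}})
=\tau(\overline{X'}\,K_{j+1}).
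\]
The balanced factor has become shorter by two letters.

Starting from $YK_0$ and repeating this step $n$ times, we arrive at
$\tau(YC)\le\tau(K_n)$. Finally, $K_n=uCu^*$, where $u$ is an alternating word
of length $n$. So $K_n$ is a rotation of $(V^*V)^nC$ or of $(VV^*)^nC$. By
(\ref{refl}) these two words have the same value of $\tau$.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{thE}]
The covariance operator of $Z^\beta$ has the form $uCu^*$, where $u$ is a word
of length $n$ in $V,V^*$.
\begin{itemize}
\item For $Z=W$ we take the identity for $C$, and
$u=V_{\beta_m}\cdots V_{\beta_1}V$, $n=m+1$.
\item In the other cases $C$ is the covariance of $Z$, and
$u=V_{\beta_m}\cdots V_{\beta_1}$, $n=m$. Here $C$ is admissible by Lemmas
\ref{bridge} and \ref{stationary}.
\end{itemize}
We have $\tau(uCu^*)=\tau(u^*uC)$, and the word $u^*u$ is balanced. It equals
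$V^{*n}V^n$ for $\beta=\mathbf o$. It equals $(V^*V)^n$ or $(VV^*)^n$ for
$\beta=\mathbf e$. By Lemmas \ref{min} and \ref{max}, the sum
\[
\sum_{j_1<\dots<j_k}\bigl(\lambda^\beta_{j_1}\cdots\lambda^\beta_{j_k}\bigr)^N
\]
is smallest for $\beta=\mathbf o$ and largest for $\beta=\mathbf e$. This holds
for all $k$ and $N$. As $N\to\infty$, the $N$-th root of the sum tends to
$\lambda_1^\beta\cdots\lambda_k^\beta$, and (\ref{prod}) follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thW} and \ref{thZ}]
By the Karhunen--Lo\`eve expansion, $\|Z^\beta\|^2$ is distributed as
$\sum\lambda_j^\beta\xi_j^2$. So all the non-strict inequalities follow from
Theorem \ref{thE} and Lemma \ref{prob}.

Let $Z=W$, and let $u$ and $n$ be as in the previous proof. By Lemma \ref{prob}
it remains to show that the spectrum of $uu^*$ differs from the corresponding
extreme spectrum.

If $\beta\ne\mathbf e$, then $u$ contains $V^2$ or $V^{*2}$. The
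Hilbert--Schmidt norm of $V^2$ is $12^{-1/2}$, which is less than
$4/\pi^2=\|V\|^2$. Hence
\[
\lambda_1^\beta=\|u\|^2<\|V\|^{2n}=\lambda_1^{\mathbf e}.
\]

If $\beta\ne\mathbf o$, we compare the traces. By (\ref{cyc}) with $k=N=1$, the
number $(2n)!\,\tr(uu^*)$ counts the arrangements of $1,\dots,2n$ in $2n$
marked places on a circle, with a descent for each $V$ and an ascent for each
$V^*$ in $uu^*$. The entry $2n$ must stand at a peak of this pattern. The
number of peaks equals the number $p$ of runs of the linear word $u$.

Once the peak is chosen, what remains is a permutation of $2n-1$ elements with
a prescribed descent set $S$ of size $n-1$. There are at least
$\binom{2n-2}{n-1}$ such permutations. To see this, take the standard tableau
of hook shape whose first column is $\{1\}\cup\{i+1:i\in S\}$. Its descent set
is $S$. Under the Robinson--Schensted correspondence it is the recording
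tableau of exactly $\binom{2n-2}{n-1}$ permutations, and they all have descent
set $S$ \cite[\S\,7.23]{St}.

For $u=V^n$ there is one peak. The remaining permutation first decreases and
then increases, so the count is exactly $\binom{2n-2}{n-1}$. Consequently
\[
\tr(uu^*)\ge p\,\tr(V^nV^{*n}).
\]
Since $p\ge2$ for $\beta\ne\mathbf o$, the two spectra differ.
\end{proof}

\section{Concluding remarks}

\subsection{Non-self-adjoint focal problems}

In Lemmas \ref{min} and \ref{max} the word $Y$ need not have the form $u^*u$.
This has the following meaning for differential equations. Let
$S\subset\{0,\dots,2n-1\}$ have $n$ elements, and consider the problem
\[
(-1)^ny^{(2n)}=\mu y,\qquad y^{(j)}(0)=0\ \ (j\in S),\qquad
y^{(j)}(1)=0\ \ (j\notin S),
\]
where $0\le j\le 2n-1$. Number its eigenvalues $\mu_j(S)$ by increasing
modulus, with algebraic multiplicities. Put $S_0:=\{0,\dots,n-1\}$.

\begin{theorem}
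For every such $S$ and every $k\ge1$
\[
\prod_{j=1}^k\bigl((j-\tfrac12)\pi\bigr)^{2n}\le\prod_{j=1}^k|\mu_j(S)|
\le\prod_{j=1}^k\mu_j(S_0).
\]
The lower bound is attained for $S=\{0,2,\dots,2n-2\}$.
\end{theorem}

\begin{proof}
The Green's operator is the balanced word $Y=Y_0\cdots Y_{2n-1}$, where $Y_j=V$
for $j\in S$ and $Y_j=V^*$ otherwise. Let $\nu_i$ be the eigenvalues of
$\Lambda^kY$. For small $z$,
\[
\sum_{N\ge1}z^N\tr(\Lambda^kY)^N=\sum_i\frac{z\nu_i}{1-z\nu_i},
\]
and the poles on the right do not cancel. Hence $\limsup_N\tau(Y)^{1/N}$ is the
spectral radius of $\Lambda^kY$. Apply Lemmas \ref{min} and \ref{max} with the
identity for $C$. They show that this radius lies between the values
corresponding to $V^nV^{*n}$ and $(VV^*)^n$. In particular, it is positive, so
it equals $|\mu_1(S)\cdots\mu_k(S)|^{-1}$. The eigenvalues of $(VV^*)^n$ are
$((j-\frac12)\pi)^{-2n}$.
\end{proof}

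\subsection{Integrated sheets}

Let each of $Z_1,\dots,Z_d$ be one of the processes in Theorem \ref{thE}, and
let $\beta^i\in\{0,1\}^{m_i}$. Consider the centered Gaussian field on
$[0,1]^d$ whose covariance is the tensor product of the covariances of
$Z_i^{\beta^i}$. The integrated Brownian sheets are of this kind.

\begin{corollary}
The $L^2$-norm of this field is stochastically smallest when all
$\beta^i=\mathbf o$, and stochastically largest when all $\beta^i=\mathbf e$.
\end{corollary}

\begin{proof}
For a positive nonincreasing sequence tending to zero and $t>0$,
\[
\sum_j(\log ta_j)_+=\max_{k\ge0}\,\log(t^ka_1\cdots a_k).
\]
So the inequalities $a_1\cdots a_k\le b_1\cdots b_k$, $k\ge1$, imply
\[
\sum_j(\log ta_j)_+\le\sum_j(\log tb_j)_+\qquad\text{for all }t>0.
\]
The converse follows by taking $t=1/b_k$. Replacing $t$ by $tc_l$ and summing
over $l$, we see that the second condition passes from $(a_j)$, $(b_j)$ to the
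families $(a_jc_l)$, $(b_jc_l)$. Now change one factor of the tensor product at
a time, and apply Theorem \ref{thE} and Lemma \ref{prob}.
\end{proof}

\subsection{Other norms}

The Hilbert structure enters through the Karhunen--Lo\`eve expansion. We do not
know whether (\ref{conj}) remains true for the norms of $L^p(0,1)$ with
$p\ne2$.

\end{document}
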